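# Quantum Deformation of the BRST Algebra for Reductive Gauge Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reductive Lie algebras whose BRST algebra of ghost and gauge fields has a flat deformation covariant under the Drinfeld–Jimbo quantum group. They are exactly the direct sums of general linear algebras. The commutation relations are only assumed to preserve form degree and ghost number. In particular, the singlet fields in Watamura's $SU_q(2)$ algebra cannot be removed, which answers his question. For every admissible gauge algebra we construct the deformation, with $d$, $\delta$ and a $*$-operation, and prove that it is flat. The construction corrects the original commutation relation between $A$ and $dA$.

## 0 Introduction

One would like to know which gauge symmetries can be replaced by quantum groups. The BRST formalism turns this into a question about an algebra with two differentials. Watamura [Wat] proposed such an algebra for $SU_q(2)$, based on the bicovariant calculus of Woronowicz [Wor]. It contains a singlet ghost and a singlet gauge field besides the three adjoint components. He observed that the ghost sector can do without the singlet, and asked whether the whole algebra can.

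Hou, Hou and Ma [HHM] extended the construction to $SU_q(N)$, again with a singlet. Isaev and Popowicz [IP, Isa] studied $GL_q(N)$-covariant algebras of connections, curvatures and matter fields, without ghosts. The exterior and reflection equation algebras generated by a single matrix are known to be flat [IPy, Sch, GPS].

There are also negative results. Aref'eva and Arutyunov [AA] singled out $U_q(N)$ by requiring a differential Hopf algebra of gauge transformations. Obstructions to bicovariant calculi were found in [AIP, BM]. These results concern calculi on the quantum group itself, which is not part of the BRST algebra. Donin [Don] proved that, among simple Lie algebras, only $\mathfrak{sl}(N)$ has a covariant quantization of its linear Poisson bracket. This is dual to a statement about the ghost sector, and it does not detect the singlet.

Here we settle the existence problem for all reductive gauge algebras. A flat deformation exists if and only if every simple factor is of type $A$ and there are at least as many singlets as simple factors. The obstruction lies in the relation between the ghosts and the field strength. It involves neither the $*$-operation nor matter fields, and higher order terms in the relations cannot remove it.

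Section 1 collects the properties of the $R$-matrix that we use. Section 2 defines the deformations. Section 3 states the results and then proves them. Section 4 discusses their scope.

We write $\omega=q-q^{-1}$. The parity of $a$ is $|a|$, and $[a,b\}=ab-(-1)^{|a||b|}ba$, also for matrices. The ground ring is $\mathbb C$ with real $q>0$, or $\mathbb C[[h]]$ with $q=e^h$.

## 1 The $R$-Matrix Calculus

Let $U=\mathbb C^N$ and
$$
R=q\sum_i e_{ii}\otimes e_{ii}+\sum_{i\ne j}e_{ij}\otimes e_{ji}+\omega\sum_{i<j}e_{ii}\otimes e_{jj}. \tag{1.1}
$$
This matrix is real and symmetric, and at $q=1$ it is the permutation $P$. If $R_k$ denotes $R$ acting on the factors $k,k+1$ of $U^{\otimes n}$, then
$$
R_kR_{k+1}R_k=R_{k+1}R_kR_{k+1},\qquad R-R^{-1}=\omega. \tag{1.2}
$$
The generating matrix $T$ of $Fun_q(U(N))$ satisfies $RT_1T_2=T_1T_2R$ and $T^\dagger=T^{-1}$ [FRT].

Put $\mathrm{Tr}_qX=\sum_iq^{2i-2N-1}X^i_i$, and let $\mathrm{Tr}_2$ be this trace in the second space. If the entries of $X$ commute with those of $T$, then [Isa, §2]
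$$
\mathrm{Tr}_2R=1,\qquad \mathrm{Tr}_2(R^{\pm1}X_1R^{\mp1})=\mathrm{Tr}_qX=\mathrm{Tr}_q(TXT^{-1}). \tag{1.3}
$$
It follows from (1.2) that
$$
\mathrm{Tr}_2(RX_1R)=\mathrm{Tr}_qX+\omega X. \tag{1.4}
$$
The matrix $R$ may be moved cyclically under the $q$-trace over both spaces.

Let $K$ be the ring $\mathbb C[q^{\pm1}]$ with all the $q$-numbers $(q^n-q^{-n})/\omega$, $n\geq 2$, inverted. It is a principal ideal domain. It embeds in $\mathbb C[[h]]$ and can be specialized at every $q>0$. Over $K$, the Hecke algebra defined by (1.2) and distant commutativity is a direct sum of matrix algebras [Mat, Ch. 3].

## 2 BRST Formalism and Its Deformations

### 2.1 The Classical Algebra

Let $\mathfrak g=\mathfrak s\oplus\mathfrak z$ be the complexified Lie algebra of a compact group. Here $\mathfrak s=\mathfrak s_1\oplus\dots\oplus\mathfrak s_\nu$ is the sum of the simple ideals and $\mathfrak z$ is the centre. Field components along $\mathfrak z$ are the *singlets*.

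The BRST algebra $\mathcal B(\mathfrak g)$ is the free graded commutative algebra on the components of the $\mathfrak g$-valued fields $C,dC,A,dA$. Their bidegrees (form degree, ghost number) are $(0,1),(1,1),(1,0),(2,0)$, and parity is given by the total degree. The odd derivations $d$ and $\delta$ are fixed by $d^2=0$, $d\delta+\delta d=0$ and
$$
\delta C=-\tfrac12[C,C],\qquad \delta A=-dC-[C,A]. \tag{2.1}
$$
In particular,
$$
\delta\, dA=[dC,A]-[C,dA]. \tag{2.2}
$$

### 2.2 Definition of a Flat Deformation

In [Wat] the limit $q\to1$ is required to give back the classical algebra. We make this precise as follows.

**Definition 1.** *A flat deformation of $\mathcal B(\mathfrak g)$ is a bigraded associative unital $\mathbb C[[h]]$-algebra $\mathcal B_h$, with free components of finite rank, such that $\mathcal B_h/h\mathcal B_h=\mathcal B(\mathfrak g)$.*

The relations need not be quadratic. For example, $AA$ may mix with $dA$, and $C\,dC$ with $CCA$. We consider three conditions.

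**Condition A** (covariance). *$\mathcal B_h$ is a bigraded module algebra over the Drinfeld–Jimbo algebra $U_h(\mathfrak s)$, or dually a comodule algebra over the quantum group. Modulo $h$ the action is the classical one.*

**Condition B** (differentials). *There are covariant odd derivations $d,\delta$ of bidegrees $(1,0),(0,1)$ which reduce to the classical ones and satisfy $d^2=\delta^2=d\delta+\delta d=0$.*

**Condition C** (reality). *There is an antilinear involution with $h^*=h$ and $(ab)^*=(-1)^{|a||b|}b^*a^*$. It preserves bidegrees, commutes with $d$ and $\delta$, and makes the coaction of the compact quantum group a $*$-homomorphism.*

The algebra of [Wat] also contains matter fields, and its relations preserve their number. Its matter-free part is therefore a subalgebra, and an obstruction for $\mathcal B(\mathfrak g)$ is an obstruction for every matter content.

## 3 The Deformed BRST Algebra

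### 3.1 Results

The main result is the following classification.

**Proposition 1.** *The following are equivalent.*

1. *$\mathcal B(\mathfrak g)$ has a flat deformation satisfying Conditions A, B and C.*
2. *$\mathcal B(\mathfrak g)$ has a flat deformation satisfying Condition A on which $\delta$ lifts to a derivation.*
3. *Every $\mathfrak s_k$ is of type $A$, and $\dim\mathfrak z\ge\nu$. Equivalently, $\mathfrak g\cong\mathfrak{gl}(N_1)\oplus\dots\oplus\mathfrak{gl}(N_m)$ with $N_i\ge1$.*

**Corollary 1.** *There is no flat covariant BRST algebra without singlets for $SU_q(2)$, or for any other semisimple group. If a simple factor is not of type $A$, there is none with any number of singlets.*

To describe the deformation of $\mathcal B(\mathfrak{gl}(N))$, take four $N\times N$ matrices of generators, ordered as
$$
C<E<A<F.
$$
They have the bidegrees of $C,dC,A,dA$, so $C,A$ are odd and $E,F$ are even. Let $\mathcal B_q$ be the algebra with relations
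$$
[\,Y_1,\,RX_1R\,\}=0\qquad\text{if } X<Y,\text{ or if } X=Y \text{ is even}, \tag{3.1}
$$
$$
RX_1RX_1+X_1RX_1R^{-1}=0\qquad\text{if } X \text{ is odd}. \tag{3.2}
$$
The relations among $A$ and $F$ alone occur in [IP, Isa].

**Proposition 2.** *The algebra $\mathcal B_q$ is free over $K$ and has the classical rank in every bidegree. For every $q>0$, and for $q=e^h$, it satisfies Conditions A, B and C with coaction $X\mapsto TXT^{-1}$, involution $X^\dagger=-X$, and*
$$
dC=E,\quad dE=0,\quad dA=F-A^2,\quad dF=-[A,F\}, \tag{3.3}
$$
$$
\delta C=-C^2,\quad \delta E=-[C,E\},\quad \delta A=-E-[C,A\},\quad \delta F=-[C,F\}. \tag{3.4}
$$

Matter can be added in any representation. Let $M$ be a finite-dimensional comodule of $Fun_q(U(N))$, and let $\sigma$ be the braiding, normalized by $\sigma_{U,U}=R$. For $q\neq1$ put
$$
X^M=\sigma_{U,M}X_1\sigma_{M,U},\qquad \chi(X)=\omega^{-1}(\mathrm{Tr}_2X^M-\mathrm{Tr}_qX).
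$$

**Proposition 3.** *There is a covariant $\mathcal B_q$-bimodule, free as a left module on the components of two $M$-valued fields $\Psi,\Phi$ of bidegrees $(0,0),(1,0)$, with*
$$
\Theta_1X_2=(-1)^{|\Theta||X|}X^M\Theta_1\qquad(\Theta=\Psi,\Phi). \tag{3.5}
$$
*The operations $d,\delta$ extend to it as anticommuting nilpotent derivations, with*
$$
d\Psi=\Phi-\chi(A)\Psi,\qquad d\Phi=\chi(F)\Psi-\chi(A)\Phi,\qquad \delta\Theta=-\chi(C)\Theta. \tag{3.6}
$$
*As $q\to1$, $\chi(X)$ tends to the action of $X$ on $M$.*

Thus $F$ is the field strength and $\Phi$ is the covariant derivative of $\Psi$.

For $N=2$, the relations of [Wat, Proposition 1] are, in matrix form, (3.1), (3.2) and (3.5) with $dA$ in place of $F$ and $d\Psi$ in place of $\Phi$. This holds up to normalizations and the exchange $q\leftrightarrow q^{-1}$. The difference matters.

**Proposition 4.** *Let $N\ge2$, and impose (3.1) and (3.2) on $C<dC<A<dA$. Then the BRST transformation does not preserve the relation between $A$ and $dA$. This holds for $q=e^h$ and for all but finitely many $q>0$.*

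So Proposition 14 of the arXiv version of [Wat] has to be amended by replacing $dA$ with $F$.

### 3.2 Algebra of Ghost and Gauge Fields

**Proposition 5.** *The coaction and the involution preserve the relations (3.1) and (3.2).*

*Proof.* We have $T_1^{-1}RT_1=T_2RT_2^{-1}$. Hence the coaction sends $X_1RY_1$ to $T_1T_2(X_1RY_1)(T_1T_2)^{-1}$. Since $R$ commutes with $T_1T_2$, both relations are covariant.

Next, $(X_1RY_1)^\dagger=(-1)^{|X||Y|}Y_1RX_1$. So the adjoint of the left side of (3.1) is minus itself. If $Z$ is the left side of (3.2), then $Z^\dagger=-R^{-1}ZR$. Finally, $(TXT^{-1})^\dagger=TX^\dagger T^{-1}$. *q.e.d.*

Write $X\circ Y=X_1RY_1R^{-1}$. The relations become
$$
Y\circ X=(-1)^{|X||Y|}R(X\circ Y)R^{-1}\quad(X<Y),\qquad R(X\circ X)=(X\circ X)R^\natural, \tag{3.7}
$$
where $R^\natural=R$ for even $X$ and $R^\natural=-R^{-1}$ for odd $X$.

**Proposition 6.** *Each bigraded component of $\mathcal B_q$ is a free $K$-module of the classical rank.*

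*Proof.* We use the matrix copies $X_{\bar1}=X_1$ and $X_{\overline{k+1}}=R_kX_{\bar k}R_k^{-1}$, as in [GPS]. For a word $w=X^{(1)}\cdots X^{(n)}$ in the four letters, put
$$
Z_w=X^{(1)}_{\bar1}\cdots X^{(n)}_{\bar n}.
$$
By Appendix A, the entries of all the $Z_w$ form a basis of the free algebra in word length $n$, and the relations in this length are the entries of
$$
Z_{s_kw}=\pm R_kZ_wR_k^{-1}\qquad\text{if } X^{(k)}<X^{(k+1)}, \tag{3.8}
$$
$$
R_kZ_w=Z_wR_k^\natural\qquad\text{if } X^{(k)}=X^{(k+1)}. \tag{3.9}
$$
Here $s_k$ exchanges the letters in positions $k$ and $k+1$.

Let $w_0$ be the ordered rearrangement of $w$, and let $\pi$ be the shortest permutation taking $w_0$ to $w$. Let $R_\pi$ be the product of the $R_k$ along a reduced expression of $\pi$. By the braid relations it does not depend on the expression. Hence the relations (3.8) are equivalent to
$$
Z_w=\pm R_\pi Z_{w_0}R_\pi^{-1},
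$$
where the sign counts the inverted pairs of odd letters. These equations eliminate all unordered words.

Suppose that $w$ has equal letters in positions $k,k+1$. They come from adjacent positions $j,j+1$ of $w_0$, and $s_k\pi=\pi s_j$ is longer than $\pi$. Therefore $R_kR_\pi=R_\pi R_j$. So (3.9) for $(w,k)$ is equivalent to (3.9) for $(w_0,j)$.

It follows that the part of $\mathcal B_q$ with the letters of $w_0$ is
$$
(U^{\otimes n})^*\otimes_H U^{\otimes n}.
$$
Here $H$ is the product of the Hecke algebras of the blocks of equal letters in $w_0$. It acts on the left factor through the $R_j$, and on the right factor through the $R_j^\natural$, which also satisfy (1.2).

Since $H$ is a direct sum of matrix algebras over $K$, this module is a direct summand of $(U^{\otimes n})^*\otimes_KU^{\otimes n}$. It is therefore free. Its rank can be computed at $q=1$, where (3.1) and (3.2) express graded commutativity. *q.e.d.*

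### 3.3 The Operations $d$ and $\delta$

In this subsection $\omega$ is inverted, and $\theta_X=\omega^{-1}\mathrm{Tr}_qX$. As in [Wat], we express the nonlinear terms of the differentials by commutators with singlets.

**Proposition 7.** *If $X<Y$, or if $X=Y$ is even, then*
$$
[\theta_X,Y\}=-[X,Y\},\qquad[\theta_Y,X\}=0. \tag{3.10}
$$
*If $X$ is odd, then*
$$
[\theta_X,X\}=-X^2,\qquad\theta_X^2=0. \tag{3.11}
$$
*In particular, $\theta_F$ is central.*

*Proof.* Apply $\mathrm{Tr}_2$ to (3.1) and (3.2) and use (1.3) and (1.4). This gives the first formula in each of (3.10) and (3.11). For the second formula of (3.10), multiply (3.1) by $R^{-1}$ on both sides before taking the trace.

The matrix $R+R^{-1}$ is invertible, since its square is $(q+q^{-1})^2$. Multiply (3.2) by $R^{-1}(R+R^{-1})^{-1}$ and take the $q$-trace over both spaces. By cyclicity, the trace of $X_1RX_1R^{-1}$ vanishes. By (1.3), this trace is $(\mathrm{Tr}_qX)^2$. *q.e.d.*

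Define odd derivations of the free algebra by
$$
d_0C=E,\qquad d_0A=F,\qquad \delta_0A=-E,
$$
with all other values on generators equal to zero.

**Proposition 8.** *The derivations $d_0,\delta_0$ descend to $\mathcal B_q$. The derivations*
$$
d=d_0+[\theta_A,\,\cdot\,\},\qquad\delta=\delta_0+[\theta_C,\,\cdot\,\} \tag{3.12}
$$
*are given by (3.3) and (3.4), satisfy Condition B, and commute with the involution.*

*Proof.* Each of $d_0,\delta_0$ replaces an odd letter by an adjacent even letter. Applied to (3.1), it gives terms of the same form, in which the two letters are still in increasing order or are equal and even. So (3.1) is preserved.

Applied to $X\circ X$ with $X$ odd, it gives zero or $\pm(\tilde X\circ X-X\circ\tilde X)$ with $\tilde X$ even. By (3.7), the latter has the form $Z=\pm(RVR^{-1}-V)$. Using $R^{\pm2}=1\pm\omega R^{\pm1}$ we find $RZ+ZR^{-1}=0$. So (3.2) is preserved as well.

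Formulas (3.3) and (3.4) now follow from Proposition 7. On generators one sees that $d_0^2=\delta_0^2=d_0\delta_0+\delta_0d_0=0$. Moreover,
$$
\begin{aligned}
d^2&=d_0^2+[\theta_F+\theta_A^2,\,\cdot\,\},\qquad\qquad \delta^2=\delta_0^2+[\theta_C^2,\,\cdot\,\},\\
d\delta+\delta d&=d_0\delta_0+\delta_0d_0+[\,d_0\theta_C+\delta_0\theta_A+\theta_A\theta_C+\theta_C\theta_A,\,\cdot\,\}.
\end{aligned} \tag{3.13}
$$
All three vanish by Proposition 7 and $d_0\theta_C=\theta_E=-\delta_0\theta_A$.

The operations are covariant because $d_0,\delta_0$ are covariant and the $\theta_X$ are invariant. They commute with the involution because the right sides of (3.3) and (3.4) are antihermitian. *q.e.d.*

### 3.4 Matter Fields

*Proof of Proposition 3.* Write $\sigma_1,\sigma_2$ for the braidings of adjacent factors in any ordering of $M\otimes U\otimes U$. The braid relation, and the fact that $X_1$ commutes with $\sigma_2$, give
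$$
X^M\sigma_2Y^M=\sigma_1\sigma_2\,(X_1RY_1)\,\sigma_2\sigma_1 .
$$
Multiplying by $\sigma_2$ on the left or right amounts to multiplying the middle factor by $R$ on the same side. So the matrices $X^M$ satisfy (3.1) and (3.2), with $\sigma_2$ in the role of $R$. Hence (3.5) defines a right action on the free left module. It is covariant because the braidings are comodule maps.

Applying $\mathrm{Tr}_2$ to (3.5) gives $[\theta_X,\Theta\}=-\chi(X)\Theta$. Set
$$
d_0\Psi=\Phi,\qquad d_0\Phi=-[\theta_F,\Psi\},\qquad\delta_0\Psi=\delta_0\Phi=0.
$$
Since $\theta_F$ is central in $\mathcal B_q$, the column $[\theta_F,\Psi\}$ satisfies (3.5). As (3.5) has the same form for all four letters, $d_0$ and $\delta_0$ preserve it.

Now (3.12) gives (3.6). On $\Psi$ and $\Phi$ we have
$$
d_0^2=-[\theta_F,\,\cdot\,\},\qquad \delta_0^2=d_0\delta_0+\delta_0d_0=0.
$$
So the three expressions in (3.13) vanish again.

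Finally, $\sigma=P(1+hr+O(h^2))$ with $r+r_{21}=2\sum e_{ij}\otimes e_{ji}$, and $\omega=2h+O(h^3)$. Thus $\chi(X)$ is regular at $h=0$, where it is the action of $\sum X^i_je_{ij}$ on $M$. *q.e.d.*

Adding the conjugate bimodule and forming the tensor algebra over $\mathcal B_q$ gives a $*$-algebra which contains the matter fields and their conjugates.

### 3.5 Field Strength and $dA$

*Proof of Proposition 4.* Write $E=dC$, $G=dA$ and $X'=RX_1R$. As an algebra, this is $\mathcal B_q$ with $F$ renamed $G$, so Propositions 6 and 7 apply.

Suppose that $\delta$ is a derivation. Then so is $\partial=\delta-[\theta_C,\,\cdot\,\}$. By (2.1), (2.2) and Proposition 7,
$$
\partial E=0,\qquad\partial A=-E,\qquad\partial G=EA-AE.
$$
Hence $\partial(G+A^2)=0$. Both $G_1$ and $A_1$ commute with $E'$, so
$$
\partial[G_1+A_1^2,A'\}=-[G_1+A_1^2,E'\}=0.
$$
The relation between $A$ and $dA$ is $[G_1,A'\}=0$. If it is preserved, then $\partial[A_1^2,A'\}=0$.

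By (3.2), $A'A_1+A_1A'=\omega A_1RA_1$. Therefore $[A_1^2,A'\}=\omega(A_1^2RA_1-A_1RA_1^2)$, and
$$
\partial\,(A_1^2RA_1-A_1RA_1^2)=0. \tag{3.14}
$$
The left side, expanded by the Leibniz rule, is a cubic expression in $A$ and $E$ defined over $K$. At $q=1$, multiply it by $P$ on the right and take the trace over the second space. The result is
$$
\partial(A^2\,\mathrm{tr}A)=(AE-EA)\,\mathrm{tr}A-A^2\,\mathrm{tr}E,
$$
which is nonzero for $N\ge2$. Since the algebra is free over $K$, (3.14) fails over $\mathbb C[[h]]$ and at all but finitely many $q$. *q.e.d.*

### 3.6 The Poisson Bracket of a Deformation

We turn to necessity. In Sections 3.6 and 3.7, $\mathcal B_h$ is any deformation as in Proposition 1(2).

The graded commutator divided by $h$ induces a graded Poisson bracket $\{\,,\}$ of bidegree zero on $\mathcal B=\mathcal B(\mathfrak g)$. The classical $\delta$ is a derivation of this bracket.

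We separate off the invariant part of the bracket, following [Don, Proposition 2.2]. Let $r=\sum r^{ij}e_i\otimes e_j\in\Lambda^2\mathfrak s$ be the classical $r$-matrix, so that the cobracket of $x$ is $[x\otimes1+1\otimes x,r]$. Put
$$
\{a,b\}_r=\sum r^{ij}(e_ia)(e_jb).
$$
By Condition A at order $h$, the brackets $\{\,,\}$ and $\{\,,\}_r$ fail to be $\mathfrak s$-invariant by the same term. Hence $\{\,,\}_0=\{\,,\}-\{\,,\}_r$ is invariant. Since $\delta$ commutes with $\mathfrak s$, it is a derivation of $\{\,,\}_0$.

By invariance, the mixed terms in the Jacobi identity for $\{\,,\}$ cancel. So the Jacobiator of $\{\,,\}_0$ is minus that of $\{\,,\}_r$. The latter is given by the Schouten square of $r$, which on each $\mathfrak s_k$ is a nonzero multiple of the invariant three-tensor [Dri].

Fix a nondegenerate invariant symmetric form $(\,,)$ on $\mathfrak g$, and put $D_a=\{a,\,\cdot\,\}_0$. We have shown that
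$$
[\delta,D_a\}=D_{\delta a},\qquad
[D_a,D_b\}-D_{\{a,b\}_0}=\sum_k\kappa_k\sum_{i,j,l}(e_i,[e_j,e_l])\,(e_ia)(e_jb)\,e_l . \tag{3.15}
$$
The inner sum runs over an orthonormal basis of $\mathfrak s_k$, and every $\kappa_k$ is nonzero.

Let $\mathcal B^p$ be the part of form degree $p$. Then $\Lambda=\mathcal B^0$ is the ghost algebra. We work in the quotient
$$
\mathcal N=\mathcal B^2/(\mathcal B^1\mathcal B^1).
$$
The operators $\delta$, $x\in\mathfrak s$ and $D_a$ with $a\in\Lambda$ are derivations that preserve form degree. They therefore act on $\mathcal N$. This step disposes of all the extra terms allowed by Definition 1.

Write $C=\sum C^ae_a$ and $C(\xi)=(\xi,C)$, and identify $\Lambda$ with the alternating forms on $\mathfrak g$. The $\Lambda$-module $\mathcal N$ is free on the classes $\psi(\zeta)$ of $(\zeta,dA)$. By (2.1) and (2.2),
$$
\delta C(\xi)(x,y)=-(\xi,[x,y]),\qquad \delta\psi(\zeta)=\sum C^a\psi([e_a,\zeta]).
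$$
Define $\tau_x(\xi)\in\mathrm{End}\,\mathfrak g$, bilinear in $x$ and $\xi$, and a two-form $\Pi_\xi$ by
$$
D_{C(\xi)}\psi(\zeta)=\sum C^a\psi(\tau_{e_a}(\xi)\zeta),\qquad\Pi_\xi=\tfrac12\{C(\xi),C(\xi)\}_0 .
$$
Let $Y(x,y;\xi)\in\mathfrak g$ be the gradient of $\xi\mapsto\Pi_\xi(x,y)$, so that
$$
\{C(\xi),C(\zeta)\}_0(x,y)=(Y(x,y;\xi),\zeta).
$$
For a two-form $\beta$, define $\beta^\sharp$ by $(\beta^\sharp x,y)=\beta(x,y)$.

**Proposition 9.** *For $x,y\in\mathfrak s_k$ and $\xi\in\mathfrak g$,*
$$
[\mathrm{ad}\,x,\tau_y(\xi)]=\tau_{[x,y]}(\xi)+\tau_y([x,\xi]), \tag{3.16}
$$
$$
\tau_{[x,y]}(\xi)=-\mathrm{ad}\,Y(x,y;\xi), \tag{3.17}
$$
$$
\tau_{Y(x,y;\xi)}(\xi)+[\tau_x(\xi),\tau_y(\xi)]-\tau_y(\Pi_\xi^\sharp x)+\tau_x(\Pi_\xi^\sharp y)=\kappa_k\,\mathrm{ad}\,[[\xi,x],[\xi,y]]. \tag{3.18}
$$

*Proof.* Equation (3.16) is the invariance of the bracket.

For the other two, we apply (3.15) to $\psi(\zeta)$ and evaluate the resulting two-forms at $(x,y)$. For a two-form $\beta$, the Leibniz rule gives $D_\beta=\sum C^aD_{C(\beta^\sharp e_a)}$. Thus the operators in (3.15) produce the following endomorphisms of $\mathfrak g$, where $\tau_x=\tau_x(\xi)$ and $Y=Y(x,y;\xi)$:
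$$
\begin{aligned}
\delta D_{C(\xi)}&:\quad -\tau_{[x,y]}+(\mathrm{ad}\,x)\tau_y-(\mathrm{ad}\,y)\tau_x,\\
D_{C(\xi)}\delta&:\quad \mathrm{ad}\,Y-\tau_y\,\mathrm{ad}\,x+\tau_x\,\mathrm{ad}\,y,\\
D_{C(\xi)}^2&:\quad \tau_Y+[\tau_x,\tau_y],\\
D_\beta&:\quad \tau_y(\beta^\sharp x)-\tau_x(\beta^\sharp y).
\end{aligned}
$$
For $\beta=\delta C(\xi)$ we have $\beta^\sharp x=[x,\xi]$. The first identity in (3.15), simplified by (3.16), is then (3.17).

The second identity in (3.15), with $a=b=C(\xi)$, is twice (3.18). For its right side, use $(e_iC(\xi))(x)=(e_i,[\xi,x])$. *q.e.d.*

### 3.7 Counting the Singlets

Let $\mathfrak h=\bigoplus\mathfrak h_k$ be a Cartan subalgebra of $\mathfrak s$, and put $\mathfrak t=\mathfrak h\oplus\mathfrak z$. We identify $\mathfrak t^*$ with $\mathfrak t$ and write $p(\xi)=(p,\xi)$. Let $\Delta_k\subset\mathfrak h_k$ be the roots of $\mathfrak s_k$. Normalize the root vectors by $(e_\alpha,e_{-\alpha})=1$, so that $[e_\alpha,e_{-\alpha}]=\alpha$. Choose $u_k$ with $u_k^2=\kappa_k$.

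**Proposition 10.** *For each $\alpha\in\Delta_k$ there is $c_\alpha\in\mathfrak h_k\oplus\mathfrak z$, orthogonal to $\alpha$, such that both vectors $p=p_\alpha^\pm=c_\alpha\pm u_k\alpha$ satisfy*
$$
\tau_p(\xi)=p(\xi)\,\mathrm{ad}\,p\qquad(\xi\in\mathfrak t). \tag{3.19}
$$

*Proof.* Let $\xi\in\mathfrak t$ throughout. The vector $Y(\alpha,e_\alpha;\xi)$ has weight $\alpha$ and is linear in $\xi$. So it equals $-(\alpha,\alpha)c_\alpha(\xi)e_\alpha$ for some $c_\alpha\in\mathfrak t$. By (3.17),
$$
\tau_{e_\alpha}(\xi)=c_\alpha(\xi)\,\mathrm{ad}\,e_\alpha . \tag{3.20}
$$

Put $Q_\alpha(\xi)=\Pi_\xi(e_\alpha,e_{-\alpha})$. The invariance of $\Pi$ under $w\in\mathfrak s$ reads
$$
(Y(x,y;\xi),[w,\xi])+\Pi_\xi([w,x],y)+\Pi_\xi(x,[w,y])=0.
$$
Taking $w=e_{-\alpha}$, $x=\alpha$ and $y=e_\alpha$ gives
$$
Q_\alpha(\xi)=-\alpha(\xi)c_\alpha(\xi).
$$
Since $Q_{-\alpha}=-Q_\alpha$, we have $c_{-\alpha}=c_\alpha$.

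Invariance under the adjoint group shows that $\alpha\mapsto c_\alpha$ commutes with the Weyl group. Hence $c_\alpha$ is fixed by the reflection in $\alpha$ and by the Weyl groups of the other simple ideals. So $c_\alpha$ is orthogonal to $\alpha$ and lies in $\mathfrak h_k\oplus\mathfrak z$.

Write $c=c_\alpha$. Comparing weights gives
$$
\Pi_\xi^\sharp e_{\pm\alpha}=\pm Q_\alpha(\xi)e_{\pm\alpha},\qquad Y(e_\alpha,e_{-\alpha};\xi)=-c(\xi)\alpha-\alpha(\xi)c,
$$
the last vector being the gradient of $Q_\alpha$ on $\mathfrak t$. So (3.17) yields
$$
\tau_\alpha(\xi)=c(\xi)\,\mathrm{ad}\,\alpha+\alpha(\xi)\,\mathrm{ad}\,c. \tag{3.21}
$$
Insert (3.20) and (3.21) in (3.16), with $x=e_{\pm\alpha}$ and $y=e_{\mp\alpha}$. This gives
$$
\tau_{e_{-\alpha}}(e_\alpha)=\tau_{e_\alpha}(e_{-\alpha})=\mathrm{ad}\,c.
$$
Equation (3.18) for $x=e_\alpha$, $y=e_{-\alpha}$ now becomes
$$
-c(\xi)\tau_\alpha(\xi)-\alpha(\xi)\tau_c(\xi)+c(\xi)^2\,\mathrm{ad}\,\alpha+2\alpha(\xi)c(\xi)\,\mathrm{ad}\,c=-\kappa_k\,\alpha(\xi)^2\,\mathrm{ad}\,\alpha .
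$$
Substitute (3.21) and cancel the factor $\alpha(\xi)$:
$$
\tau_c(\xi)=c(\xi)\,\mathrm{ad}\,c+\kappa_k\,\alpha(\xi)\,\mathrm{ad}\,\alpha . \tag{3.22}
$$
Adding $\pm u_k$ times (3.21) to (3.22) gives (3.19). *q.e.d.*

**Proposition 11.** *Every $\mathfrak s_k$ is of type $A$, and $\dim\mathfrak z\ge\nu$.*

*Proof.* For $\lambda\in\mathfrak h$, let
$$
\mathfrak t_\lambda=\{p\in\mathfrak t:\ \tau_p(\xi)=p(\xi)\,\mathrm{ad}\,\lambda\ \text{ for all }\xi\in\mathfrak t\}.
$$
The sum of these subspaces is direct. Indeed, given finitely many distinct $\lambda$, choose a linear form $f$ on $\mathrm{End}\,\mathfrak g$ which separates the operators $\mathrm{ad}\,\lambda$. Define $v\in\mathrm{End}\,\mathfrak t$ by $(vp,\xi)=f(\tau_p(\xi))$. Then $v$ acts on $\mathfrak t_\lambda$ by the scalar $f(\mathrm{ad}\,\lambda)$, and these scalars are distinct.

Let $\lambda_\alpha^\pm\in\mathfrak h_k$ be the projection of $p_\alpha^\pm$ along $\mathfrak z$. By Proposition 10, $p_\alpha^\pm\in\mathfrak t_{\lambda_\alpha^\pm}$. Both $p^\pm_\alpha$ and $\lambda^\pm_\alpha$ are nonzero, because their product with $\alpha$ is $\pm u_k(\alpha,\alpha)$. Moreover,
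$$
p_\alpha^+-p_\alpha^-=\lambda_\alpha^+-\lambda_\alpha^-=2u_k\alpha. \tag{3.23}
$$

Form a graph $\Gamma_k$ whose vertices are the distinct $\lambda_\alpha^\pm$ with $\alpha\in\Delta_k$. Each root $\alpha$ is an oriented edge from $\lambda_\alpha^-$ to $\lambda_\alpha^+$. By (3.23), different roots join different ordered pairs of vertices.

Choose a spanning forest of $\Gamma_k$. Its edges span $\mathfrak h_k$, since by (3.23) every root is a signed sum of forest edges.

The forest edges are also linearly independent. Suppose that $\sum a_\alpha\alpha=0$ is a nontrivial relation among them. Some vertex $\lambda$ lies on exactly one edge with $a_\alpha\ne0$. Then $\sum a_\alpha(p_\alpha^+-p_\alpha^-)=0$ has a nonzero component in $\mathfrak t_\lambda$, which is a contradiction.

So if the components of $\Gamma_k$ have $n_1,n_2,\dots$ vertices, then $\sum(n_i-1)=\ell_k$, the rank of $\mathfrak s_k$. Counting oriented edges gives
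$$
|\Delta_k|\le\sum_i n_i(n_i-1)\le\ell_k(\ell_k+1).
$$
But $|\Delta_k|$ is $\ell_k$ times the Coxeter number, and the Coxeter number exceeds $\ell_k+1$ except in type $A$. Hence $\mathfrak s_k$ is of type $A$.

Finally, $\Gamma_k$ has at least $\ell_k+1$ vertices. They are nonzero elements of $\mathfrak h_k$, so different graphs share no vertex. Each vertex $\lambda$ contributes a nonzero summand $\mathfrak t_\lambda$ to a direct sum in $\mathfrak t$. Therefore
$$
\sum_k\ell_k+\dim\mathfrak z=\dim\mathfrak t\ge\sum_k(\ell_k+1),
$$
which gives $\dim\mathfrak z\ge\nu$. *q.e.d.*

### 3.8 Proof of Propositions 1 and 2

*Proof of Proposition 2.* Proposition 6 gives flatness, and Proposition 5 gives the coaction and the involution. Proposition 8 gives $d$ and $\delta$ when $\omega$ is invertible, in particular for real $q\ne1$.

Over $\mathbb C[[h]]$ the algebra is free, so it embeds in its localization at $\omega$. Formulas (3.3) and (3.4) contain no denominators, so $d$ and $\delta$ preserve it. At $q=1$ we recover $\mathcal B(\mathfrak{gl}(N))$, with $E=dC$ and $F=dA+A^2$. *q.e.d.*

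*Proof of Proposition 1.* Clearly (1) implies (2), and Proposition 11 shows that (2) implies (3). If (3) holds, take the graded tensor product of the algebras $\mathcal B_q$ of the summands $\mathfrak{gl}(N_i)$. It satisfies (1) by Proposition 2. *q.e.d.*

## 4 Discussion

The BRST algebra has a flat covariant deformation exactly when the gauge group is locally a product of unitary groups. The proof shows why the singlet appears. The $N$ diagonal matrix units of $\mathfrak{gl}(N)$ solve (3.19), and any flat deformation produces $N$ linearly independent solutions of this equation. They do not fit into the Cartan subalgebra of $\mathfrak{sl}(N)$.

Different simple factors cannot share a singlet. For the Standard Model algebra $\mathfrak{su}(3)\oplus\mathfrak{su}(2)\oplus\mathfrak u(1)$, either simple factor can be deformed while the other stays classical. Deforming both requires a second $\mathfrak u(1)$. Separate parameters $q_k=e^{a_kh}$ with $a_k\ne0$ do not help, since they only rescale the constants $\kappa_k$.

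The non-existence result concerns relations that are power series in $h$ and preserve the bidegree, together with the ordinary Leibniz rule. It does not cover calculi with a modified Leibniz rule, such as that of [Pak], or auxiliary ghosts in nontrivial representations. On the constructive side, we have worked at one spacetime point and have imposed no relations of the matter fields among themselves. As in [Wat], those depend on the model.

## Appendix A: Matrix Copies

Let $Z$ and $Z'$ be matrices on $U^{\otimes m}$ and $U^{\otimes m'}$ with entries in a $K$-algebra. Let $W$ be the positive braid in the $R_k$ which carries the first $m'$ tensor factors past the last $m$. We claim that the entries of
$$
(Z\otimes1)\,W\,(Z'\otimes1)\,W^{-1}
$$
span the same $K$-module as the products $Z^I_L\,Z'^{\,b}_c$.

The invertible factor $W^{-1}$ can be dropped. The remaining entries are
$$
\sum_{L,b}W^{La}_{bJ}\,Z^I_L\,Z'^{\,b}_c .
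$$
It suffices to invert the matrix $W^{La}_{bJ}$ with rows $(a,J)$ and columns $(L,b)$.

Up to the permutation of the two blocks, $W$ is a product of matrices $PR$, each acting on one factor of either block. By (1.1), $PR$ is a diagonal matrix with entries $1$ or $q$, plus $\omega\sum_{i<j}e_{ji}\otimes e_{ij}$. Every off-diagonal term of the product therefore increases the sum of the indices in the first block and decreases it in the second. The matrix to be inverted is a partial transpose of this product. It is triangular with powers of $q$ on the diagonal, which proves the claim.

Taking $m'=1$ and using induction, the $N^{2n}$ entries of $Z_w$ span the part of the free algebra belonging to the word $w$. This part has rank $N^{2n}$, so they form a basis.

For $m=k-1$ and $m'=2$, the braid relations give
$$
W(X\circ Y)W^{-1}=X_{\bar k}Y_{\overline{k+1}},\qquad WR_1W^{-1}=R_k .
$$
They also show that $R_k$ commutes with $X_{\bar j}$ for $j\ne k,k+1$. Apply the claim with $Z'$ equal to one of the relations (3.7), and then append the remaining letters one at a time. It follows that the relations placed in positions $k,k+1$ span exactly the entries of (3.8) and (3.9).
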